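\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\eps{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Uniqueness and Infinite Memory of Capacity-Achieving Inputs for Input-Constrained Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We prove that an indecomposable finite-state channel with a mixing finite-type input constraint has exactly one capacity-achieving output process, at every noise level. For erasure channels the optimal input is unique as well, and we show that it need not be Markov. In particular, for the binary erasure channel with a $(d,\infty)$ or $(0,k)$ run-length constraint, no Markov input of any order achieves capacity, except possibly at countably many erasure rates.
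\end{abstract}

\section{Introduction}

Let $X=\{X_t:t\in\Z\}$ be a stationary finite-valued process with law $\mu$, and let $Z$ be obtained by sending $X$ through a finite-state channel. The information rate of $\mu$ is
$$
I(\mu)=\lim_{n\to\infty} I(X_1^n;Z_1^n)/n,
$$
where $X_1^n=X_1\cdots X_n$ and all logarithms are natural. Often $X$ must lie in a constraint $\Sigma$. The standard example is the $(d,k)$ run-length limited (RLL) constraint, in which successive ones are separated by at least $d$ and at most $k$ zeros. The {\em capacity} $C$ is the supremum of $I(\mu)$ over stationary $\mu$ supported on $\Sigma$. The {\em Markov capacity} $C_m$ is the supremum over those $\mu$ which are Markov of order $m$.

When $X$ is Markov, $Z$ is a hidden Markov chain, and much of the work on entropy rates of hidden Markov chains has been directed at $C$. Han and Marcus~\cite{hm10} expanded the entropy rate around a ``weak Black Hole'', which covers constrained Markov inputs on the binary symmetric channel (BSC) and the binary erasure channel (BEC) at low noise. Low-noise asymptotics of $C$ itself were obtained in~\cite{hm09} for the BSC and in~\cite{lh18} for erasure channels, and upper bounds in~\cite{spk16,th17}. The Markov capacities converge to $C$ (see~\cite{cs08}), and algorithms for computing them were given in~\cite{vo08,wu22}. These algorithms need concavity to guarantee a global maximum. Concavity holds for a fixed order at high signal-to-noise ratio~\cite{hm12}, but it fails in general~\cite{lh13}.

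Two questions about the optimal input arise. Is it unique, in spite of the failure of concavity? And is it Markov, so that $C_m=C$ for some $m$? Wu, Han, Anantharam and Marcus~\cite{wu22} record the belief, which they describe as widely held but unproved, that capacity need not be achieved by any Markov input of finite order. They also give examples in which raising the order improves the rate. To our knowledge, both questions were open even for the BEC with the $(1,\infty)$-RLL constraint.

We answer the first question in general, and the second for erasure channels outside an exceptional set of parameters. The difficulty in the second question is that all orders $m$ must be excluded at one fixed noise level, which need not be small. Uniqueness is what makes this possible. It forces an optimal Markov input to continue analytically all the way to the noiseless channel, where its existence can be refuted by an expansion.

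Several ingredients are borrowed. The uniqueness proof is an information-theoretic form of the domain wall argument against phase transitions in one dimension~\cite{ll80}. The optimality criterion in Proposition~\ref{kkt} rests on the inequalities behind the Blahut--Arimoto algorithm~\cite{ar72,bl72}. Lemma~\ref{zerofree} follows the complex contraction arguments of~\cite{ru79,hm06}, and the resummation in Lemma~\ref{dyson} is of Ornstein--Zernike type.

The rest of the paper has four sections. In Section~\ref{II} we prove uniqueness (Theorem~\ref{unique}). In Section~\ref{III} we show that, along an analytic family of erasure channels, a given Markov order is optimal either everywhere or only on a discrete set (Theorem~\ref{dichotomy}). Section~\ref{IV} applies this to the memoryless BEC (Theorem~\ref{main}). Section~\ref{V} treats erasures with memory, for a much wider class of constraints (Theorem~\ref{bursty}).

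\section{Uniqueness of the Capacity-Achieving Process} \label{II}

A {\em constraint} $\Sigma\subset\mathcal X^{\Z}$ is a shift of finite type~\cite{lm95}, defined by forbidding some words of length $M+1$, where $M\ge1$. A word is {\em allowed} if it occurs in a point of $\Sigma$. We always assume that $\Sigma$ is {\em mixing}: there is a $g$ such that any two allowed words can be joined into an allowed word by a connecting word of length $g$. An {\em input} is a stationary probability measure on $\Sigma$.

The channel has finite output and state alphabets $\mathcal Z,\mathcal S$ and a kernel $p(z_t,s_t|x_t,s_{t-1})$. We assume that it is {\em indecomposable}~\cite{ga68}: there is an $n_0$ such that, for each input word of length $n_0$, some state is reached with positive probability from every initial state. In this section $O(1)$ is bounded in terms of the channel and the constraint alone.

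Run two copies of the channel on the same input from different states, independently until their states coincide and identically afterwards. The meeting time $\tau$ satisfies
\begin{equation}\label{meet}
P(\tau>n)=O(\rho^n)\quad\mbox{for some }\rho<1,
\end{equation}
uniformly in the input and the initial states. So for $x\in\Sigma$ we may start the channel at time $-n$ and let $n\to\infty$. This defines two-sided state and output sequences. The probability of an output word depends continuously on $x$, and given $x$, correlations between outputs decay exponentially.

Each input $\mu$ therefore has a stationary output law $\nu_\mu$, which is continuous and affine in $\mu$. Suppose that $\mu$ is ergodic. By the ergodic theorem and Chebyshev's inequality, the frequency of any word in $Z_1^n$ converges in probability to its $\nu_\mu$-probability. By (\ref{meet}) this holds for any initial state. In particular $\nu_\mu$ is ergodic.

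Fix a state $s_*$. For a random allowed word $X$, let $J(X)$ denote $I(X;Z)$ when the channel starts in $s_*$.

\begin{lem}\label{add}
Let $X$ be a random allowed word, and let $Z$ be the output when the channel starts in a random state $S_0$, which may depend on $X$.
\begin{enumerate}
\item $I(X;Z)=J(X)+O(1)$.
\item If $X=X'X''$ and correspondingly $Z=Z'Z''$, then
$$J(X)=J(X')+J(X'')-I(Z';Z'')+O(1).$$
\item If $X^1,\cdots,X^r$ are independent subwords of $X$ occupying fixed disjoint intervals, then $J(X)\ge\sum_iJ(X^i)-O(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
{\it 1.} Couple the copies started in $S_0$ and in $s_*$. Each output is determined by the other output together with its own first $\tau$ symbols. By (\ref{meet}), this initial word has entropy $O(1)$.

{\it 2.} We have
$$
I(X;Z)=H(Z')+H(Z'')-I(Z';Z'')-H(Z'|X)-H(Z''|X,Z').
$$
If $S$ is the state between the two words, then $H(Z''|X,Z')$ lies between $H(Z''|X'',S)$ and $H(Z''|X'')$, which differ by at most $\log|\mathcal S|$. Likewise $H(Z'|X)=H(Z'|X')+O(1)$. Now apply {\it 1} to $X$, $X'$ and $X''$.

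{\it 3.} Let $Z^i$ be the output on the $i$-th interval. Independence gives $I(X;Z)\ge\sum_iI(X^i;Z)\ge\sum_iI(X^i;Z^i)$, and {\it 1} applies to each term.
\end{proof}

For an input $\mu$ write $J_n(\mu)=J(X_1^n)$.

\begin{pr}\label{rate}
The limit $I(\mu)=\lim_n J_n(\mu)/n$ exists and is affine and upper semicontinuous in $\mu$. For every input $\mu$ and every random allowed word $X$ of length $n$,
\begin{equation}\label{sandwich}
J_n(\mu)\ge nI(\mu)-O(1),\qquad J(X)\le nC+O(1).
\end{equation}
\end{pr}

\begin{proof}
By Lemma~\ref{add}, $J_n(\mu)+K$ is subadditive in $n$ for a constant $K$. Hence $I(\mu)=\inf_n(J_n(\mu)+K)/n$. This gives existence, semicontinuity and the first inequality. Mixing two inputs changes $J_n$ from the corresponding average by at most $\log2$, so $I$ is affine.

For the second inequality we may assume $n\ge M$. Join independent copies of $X$ by connecting words, and shift the result by a uniformly random phase. By Lemma~\ref{add}, this input has rate at least $(J(X)-O(1))/(n+g)$.
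\end{proof}

In particular $C$ is attained. We call an input {\em optimal} if $I(\mu)=C$. Recall that a process is {\em weak Bernoulli} if the total variation distance between the law of $(Z_{-\infty}^0,Z_n^\infty)$ and the product of its two marginals tends to $0$.

\begin{thm}\label{unique}
For an indecomposable finite-state channel with a mixing finite-type constraint, all optimal inputs have the same output law. This output process satisfies $I(Z_{-\infty}^0;Z_1^\infty)<\infty$ and is weak Bernoulli.
\end{thm}

\begin{proof}
Suppose that $\mu,\mu'$ are ergodic optimal inputs with $\nu_\mu\ne\nu_{\mu'}$. Fix $r$ and $N$, and let $W$ be uniform on $\{1,\cdots,r\}$. Given $W$, let $X$ consist of a $\mu$-distributed word of length $WN$, a connecting word, and an independent $\mu'$-distributed word of length $(r+1-W)N$. By Lemma~\ref{add} and the first inequality in (\ref{sandwich}),
$$
J(X)=I(W;Z)+I(X;Z|W)\ge I(W;Z)+(r+1)NC-O(1).
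$$
The length of $X$ is $(r+1)N+g$. So the second inequality in (\ref{sandwich}) gives
\begin{equation}\label{wall}
I(W;Z)=O(1),\qquad\mbox{uniformly in $r$ and $N$}.
\end{equation}
Choose a word with different probabilities under $\nu_\mu$ and $\nu_{\mu'}$. Its frequencies in the consecutive output segments of length $N$ determine $W$ with probability tending to $1$ as $N\to\infty$. Thus $I(W;Z)\to\log r$, which contradicts (\ref{wall}) for large $r$.

By Proposition~\ref{rate}, the optimal inputs form a compact face of the set of all inputs, so the extreme optimal inputs are ergodic. The continuous affine map $\mu\mapsto\nu_\mu$ is constant on these extreme points. By the Krein--Milman theorem it is constant on the face.

For an optimal $\mu$ and its stationary output, Lemma~\ref{add} and (\ref{sandwich}) give
$$
I(Z_{-n+1}^0;Z_1^n)=2J_n(\mu)-J_{2n}(\mu)+O(1)=O(1).
$$
So the past and future of $Z$ have finite mutual information.

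Next group the symbols in blocks of length $r$. The new channel and constraint satisfy our hypotheses. By (\ref{sandwich}) the new capacity is $rC$, so $\mu$ remains optimal. The unique optimal output of the new channel is the output of an ergodic input. Hence $\nu_\mu$ is ergodic under every power of the shift.

Finally we use a theorem of Berbee~\cite{be79} (see also~\cite[Section 4]{br05}). For a stationary ergodic process, the total variation distance above tends to $1-1/q$ for some $q\in\{1,2,\cdots,\infty\}$, and if $q$ is finite the shift cyclically permutes a partition into $q$ sets. Finite mutual information makes the joint law of past and future absolutely continuous with respect to the product law, so $q<\infty$. Ergodicity of all powers then gives $q=1$.
\end{proof}

\begin{co}\label{uniqueinput}
Suppose that distinct inputs have distinct output laws. Then there is exactly one optimal input, and every sequence of inputs whose rates tend to $C$ converges weakly to it.
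\end{co}

\begin{proof}
Uniqueness follows from Theorem~\ref{unique}. Every limit point of such a sequence is optimal, by upper semicontinuity.
\end{proof}

\begin{rem}
The corollary applies to every memoryless channel whose matrix has linearly independent rows, such as BSC($\eps$) with $\eps\ne1/2$. No assumption on the noise level is needed.
\end{rem}

\begin{rem}\label{attained}
The Markov inputs of order $m$ form a compact set, so $C_m$ is attained. Thus $C_m=C$ if and only if some optimal input is Markov of order $m$.
\end{rem}

\section{A Dichotomy for Markov Inputs on Erasure Channels} \label{III}

Let $\{E_t\}$ be a stationary Markov chain on $\{0,1\}$, independent of the input, with
$$
P(E_{t+1}=1|E_t=0)=\alpha,\qquad P(E_{t+1}=1|E_t=1)=\beta,
$$
where $0<\alpha,\beta<1$. The output is $X_t$ if $E_t=0$ and an erasure otherwise. This is an indecomposable channel, and $\alpha=\beta=\eps$ gives the memoryless erasure channel. Let $D=\{t:E_t=0\}$, and let $\E$ denote expectation over the erasures. Then
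$$
I(\mu)=\lim_{n\to\infty}\frac1n\,\E\,H(X_{D\cap[1,n]}).
$$
The output law determines the input law, so there is a unique optimal input $\mu_{\alpha,\beta}$. Recall that the {\em Parry measure} is the unique input of maximal entropy; it is Markov of order $M$.

\begin{lem}\label{support}
The input $\mu_{\alpha,\beta}$ gives positive probability to every allowed word, and it depends continuously on $(\alpha,\beta)$. It tends to the Parry measure when $\alpha\to0$ with $\beta$ bounded away from $1$.
\end{lem}

\begin{proof}
Suppose that an allowed word $w$ has probability zero. Repeat the construction in the proof of Theorem~\ref{unique} with $\mu=\mu'=\mu_{\alpha,\beta}$, now inserting $w$, with a connecting word on each side, between the two random words. The bound (\ref{wall}) still holds, with a constant depending on $w$.

There are $r$ possible places for the inserted word. For large $N$, the $r-1$ unused places lie inside the random words, so $w$ does not occur there. The inserted word is received without erasures with probability at least some $p>0$ independent of $r$, and then $W$ is determined. Hence $I(W;Z)\ge p\log r$, contradicting (\ref{wall}).

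Now drive two erasure chains, with parameters $(\alpha,\beta)$ and $(\alpha',\beta')$, by the same uniform random variables. In the stationary regime they disagree with probability at most
$$
\frac{\max\{|\alpha-\alpha'|,|\beta-\beta'|\}}{1-\max\{\alpha,\beta,\alpha',\beta'\}}.
$$
For every input, the two information rates differ by at most $\log|\mathcal X|$ times this number. This includes the case $\alpha'=0$, where the rate is the entropy rate. By upper semicontinuity, a limit of optimal inputs is therefore optimal for the limiting channel. Uniqueness finishes the proof.
\end{proof}

Fix $m\ge M$. Let $\mathcal P_m$ be the set of transition probabilities $\Pi$ of order $m$ that are positive exactly on the allowed words of length $m+1$. This is an open subset of an affine space. By Lemma~\ref{support}, an optimal Markov input of order $m$ has $\Pi\in\mathcal P_m$.

Let $\mu$ be the input given by $\Pi\in\mathcal P_m$, and define
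$$
f(x)=-\E\left[\mathbf 1_{\{0\in D\}}\log\mu(x_0|x_{D\cap(-\infty,0)})\right],\qquad x\in\Sigma.
$$
Let $\ell\ge1$ be least with $[-\ell-m+1,-\ell]\subset D$. The conditional probability above involves only the positions from $-\ell-m+1$ onward, and its logarithm is $O(\ell)$. Since $\ell$ has exponential tails, $f$ is H\"older continuous.

If $x,y\in\Sigma$ differ in finitely many places, we write $\mu(y)/\mu(x)$ for the ratio $\mu(y_{-n}^n)/\mu(x_{-n}^n)$, which is constant for large $n$. For a finite set $R\subset\Z$ put
$$
\Theta_R(x)=\log\sum_{y\in\Sigma:\ y=x\ {\rm off}\ R}\frac{\mu(y)}{\mu(x)}.
$$
Note that $\Theta_R=O(|R|)$, locally uniformly in $\Pi$. For a finite interval $V$, consider the smallest interval containing $V$ that has $m$ unerased positions immediately on each side. Let $R_V$ be the random set of erased positions in it.

\begin{pr}\label{kkt}
The Markov input $\mu$ is optimal if and only if $\int f\,d\omega$ has the same value for all inputs $\omega$. In that case, whenever $x,x'\in\Sigma$ agree outside a finite interval $V$,
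\begin{equation}\label{local}
\log\frac{\mu(x)}{\mu(x')}+\E\left[\Theta_{R_V}(x)-\Theta_{R_V}(x')\right]=0.
\end{equation}
\end{pr}

\begin{proof}
Let $T$ be the shift and $\phi(x)=\log\Pi(x_0|x_{-m}^{-1})$. By the chain rule and the tail bound on $\ell$,
$$
-\E\log\mu(x_{D\cap[1,n]})=\sum_{t=1}^nf(T^tx)+O(1),
$$
uniformly in $x$ and $n$. Integrate this against an input $\omega$. The left side becomes the expected entropy of $\omega$ on $D\cap[1,n]$, plus the expected relative entropy of $\omega$ with respect to $\mu$ on that set. The latter lies between $0$ and the relative entropy on all of $[1,n]$. Writing $h$ for entropy rate, we obtain
\begin{equation}\label{ba}
h(\omega)+\int(\phi+f)\,d\omega\ \le\ I(\omega)\ \le\ \int f\,d\omega,
\end{equation}
with equality throughout when $\omega=\mu$. If $\int f\,d\omega$ is constant, the second inequality shows that $\mu$ is optimal.

Conversely, if $\mu$ is optimal, the first inequality shows that $\mu$ is an equilibrium state of $\phi+f$. It is also the equilibrium state of $\phi$. On a mixing shift of finite type, two H\"older potentials with the same equilibrium state differ by a constant plus $u\circ T-u$, with $u$ continuous~\cite[Theorems 1.22 and 1.28]{bo75}. So $f$ has this form, and $\int f\,d\omega$ is constant. It also follows that $\sum_{t\in\Z}(f(T^tx')-f(T^tx))=0$. By the chain rule, this sum is the left side of (\ref{local}).
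\end{proof}

To make $f$ analytic in $\Pi$ we use the following one-dimensional form of topological strong spatial mixing~\cite{bri18}.

\begin{de}
The constraint $\Sigma$ has the {\em filling property} if there is a $g$ with the following property. For any $x,x'\in\Sigma$ there is a $y\in\Sigma$ that equals $x$ on $(-\infty,0]$, equals $x'$ on $(g,\infty)$, and equals both at every position where they agree.
\end{de}

A binary constraint is {\em hereditary} if changing ones to zeros never violates it. Such a constraint has the filling property: take $y=\min\{x,x'\}$ on $[1,M]$. So does every mixing constraint with $M=1$: switch from $x$ to $x'$ at a position in $[1,g]$ where they agree, and use mixing if there is none.

For $x\in\Sigma$, $\ell\ge1$ and $D\subset[1,\ell]$, let
$$
q(\Pi)=\sum_y\prod_{t=1}^\ell\Pi(y_t|y_{t-m}^{t-1}),
$$
the sum being over allowed words $y_{1-m}^\ell$ that agree with $x$ on $[1-m,0]\cup D$.

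\begin{lem}\label{zerofree}
Suppose that $\Sigma$ has the filling property. Each $\Pi^0\in\mathcal P_m$ has a complex neighborhood, independent of $x,\ell,D$, on which $\log q$ is holomorphic and uniformly $O(\ell)$.
\end{lem}

\begin{proof}
At each time $t\in[0,\ell]$ divisible by $g+m$, take as states the words $y_{t-m+1}^t$ that occur in the sum. Then $q$ is a product of at most $\ell+1$ matrices $L_1,L_2,\cdots$, the first with one row and the last with one column. Their sizes are bounded, and each entry is a sum of boundedly many monomials of bounded degree. By the filling property, each entry contains at least one monomial. So at $\Pi^0$ all entries lie in a fixed interval $[c,1/c]$. On a small complex neighborhood they change by relative errors of at most $\delta$, where $\delta$ is as small as we please.

Let $u_n$ and $v_n$ be the row vector $L_1\cdots L_n$ at $\Pi^0$ and at a point of this neighborhood, and put $\xi_n(j)=v_n(j)/u_n(j)$. Then
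$$
\xi_n(j)=\sum_iQ_n(j,i)\,\xi_{n-1}(i)\,(1+\delta_{n,i,j}),\qquad|\delta_{n,i,j}|\le\delta,
$$
where $Q_n(j,i)=u_{n-1}(i)L_n(\Pi^0)(i,j)/u_n(j)$. This matrix is stochastic, with all entries at least $\gamma=c^4/|\mathcal X|^m$.

Put $\eta=\gamma/4$. Suppose that the entries of $\xi_{n-1}/\xi_{n-1}(1)$ form a set of diameter at most $\eta$, as is true for $\xi_0=1$. The entries of $\xi_n/\xi_{n-1}(1)$ then lie within $\eta+2\delta$ of $1$ and have diameter at most $(1-\gamma)\eta+4\delta$. For small $\delta$ this is at most $\eta(1-\eta-2\delta)$, so the hypothesis passes to $\xi_n$.

Consequently $q(\Pi)/q(\Pi^0)$ is a product of at most $\ell+1$ holomorphic factors $\xi_n(1)/\xi_{n-1}(1)$, each within $1/2$ of $1$. Since $\log q(\Pi^0)=O(\ell)$, the lemma follows.
\end{proof}

\begin{thm}\label{dichotomy}
Suppose that $\Sigma$ has the filling property, and let $t\mapsto(\alpha(t),\beta(t))$ be a real-analytic map from $(0,1)$ to $(0,1)^2$. For $m\ge M$, let $\mathcal T_m$ be the set of $t$ at which $C_m=C$. Then either $\mathcal T_m=(0,1)$, or $\mathcal T_m$ has no accumulation point in $(0,1)$.
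\end{thm}

\begin{proof}
Write $f(x)$ as a sum over $\ell$ and over the erasure patterns on $[-\ell-m+1,0]$. Each term is the probability of the pattern times a difference of two logarithms of the form $\log q$. Under a small complex change of $(\alpha,\beta)$, the modulus of this probability grows by a factor of at most $(1+\delta)^{\ell+m}$. By Lemma~\ref{zerofree} and the exponential tail of $\ell$, the functions $f(x)$ are holomorphic and uniformly bounded on one complex neighborhood of any given $(t,\Pi)$. The same is then true of the functions $\int f\,d\omega$.

Let $\mathcal V$ be the set of $(t,\Pi)\in(0,1)\times\mathcal P_m$ such that $\Pi$ is optimal at $t$. By Proposition~\ref{kkt}, $\mathcal V$ is the set of common real zeros of the functions $\int f\,d\omega-\int f\,d\omega'$. Locally finitely many of them suffice~\cite{ch89}, so $\mathcal V$ is a real-analytic set. By uniqueness, $\mathcal V$ is a graph over $\mathcal T_m$. By Lemma~\ref{support} and Remark~\ref{attained}, $\mathcal T_m$ is closed in $(0,1)$ and this graph is continuous.

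Let $t_0\in(0,1)$ be an accumulation point of $\mathcal T_m$. Then the point of $\mathcal V$ over $t_0$ is not isolated. The curve selection lemma~\cite{lo65} gives a nonconstant curve $(t(s),\Pi(s))$, analytic at $s=0$, with $t(0)=t_0$, which lies in $\mathcal V$ for small $s\ge0$. By the identity theorem it lies in $\mathcal V$ for small $s<0$ too. Since $\mathcal V$ is a graph, $t(s)$ is nonconstant. After a change of parameter, $t(s)=t_0\pm s^k$.

If $k$ is even, then $t(s)=t(-s)$, and uniqueness gives $\Pi(s)=\Pi(-s)$. The curve is then an analytic function of $s^2$. Taking $s^2$ as the parameter halves $k$, and the new curve again lies in $\mathcal V$ on both sides of $0$. So we may assume that $k$ is odd, in which case $\mathcal T_m$ contains a neighborhood of $t_0$.

Thus the accumulation points of $\mathcal T_m$ form an open and closed subset of $(0,1)$, which proves the theorem.
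\end{proof}

\section{Applications to Memoryless Erasure Channels} \label{IV}

In this section $\alpha=\beta=\eps$, the alphabet is $\{0,1\}$, and a sequence is identified with the set of positions of its ones. We consider two families of hereditary constraints.
\begin{enumerate}
\item[(a)] No two ones are at a distance in $\mathcal F$, where $\mathcal F$ is a finite nonempty set of positive integers. Here $M=\max\mathcal F$. The choice $\mathcal F=\{1,\cdots,d\}$ gives the $(d,\infty)$-RLL constraint.
\item[(b)] There are no $k+1$ consecutive ones, where $k\ge1$. Here $M=k$. This is the $(0,k)$-RLL constraint with the symbols interchanged.
\end{enumerate}

We aim for a contradiction. Until Theorem~\ref{main}, {\em assume that the optimal input $\mu$ is Markov of a fixed order $m\ge M$ along a sequence $\eps\to0$}. All asymptotics are along this sequence, and constants may depend on $m$ and on the finite sets involved.

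Let $b\in\Sigma$, and let $U$ be a finite nonempty set, disjoint from $b$, with $b\cup U\in\Sigma$. For a function $F$ on $\Sigma$ put
$$
\nabla_UF(b)=\sum_{U'\subset U}(-1)^{|U\setminus U'|}F(b\cup U').
$$
Define $\psi_b(U)=\nabla_U\log\mu(b)$, which involves only ratios of probabilities, and let $\psi=\psi_\emptyset$. Since $\mu$ has order $m$, we have $\psi_b(U)=0$ when $U$ has diameter greater than $m$. M\"obius inversion gives
\begin{equation}\label{mobius}
\log\frac{\mu(b\cup U)}{\mu(b)}=\sum_{\emptyset\ne U'\subset U}\psi_b(U'),\qquad
\psi_b(U)=\sum_{U\subset U'\subset U\cup b}\psi(U').
\end{equation}
For the Parry measure all the ratios $\mu(y)/\mu(x)$ equal $1$. So by Lemma~\ref{support}, every $\psi(U)$ tends to $0$.

Let $V=[\min U,\max U]$. The function $\log\mu+\Theta_R$ does not depend on the coordinates in $R$, so $\nabla_U$ annihilates it when $R$ meets $U$. Hence (\ref{local}) gives
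\begin{equation}\label{fix}
\psi_b(U)=-\E\left[\nabla_U\Theta_{R_V}(b)\ \big|\ R_V\cap U=\emptyset\right].
\end{equation}
There are at most $K^r$ possible values of $R_V$ with $r$ elements, for some constant $K$, and each has conditional probability at most $\eps^r$. So the values with $|R_V|\ge r$ contribute $O(\eps^r)$ to (\ref{fix}). Each $R\subset V\setminus U$ has conditional probability $\eps^{|R|}(1+O(\eps))$, and $R=\emptyset$ contributes nothing.

A {\em cut} of $x\in\Sigma$ is any interval of $M$ positions or, in family (b) only, a single position where $x$ is zero. A cut remains a cut when ones are changed to zeros. If two points of $\Sigma$ agree with $x$ on a cut of $x$, then splicing them there gives a point of $\Sigma$. Let $\kappa(U)$ be the largest number of disjoint cuts of $U$ lying strictly between $\min U$ and $\max U$.

\begin{lem}\label{cuts}
Let $\theta=\theta(\eps)\to0$ be positive, with $|\psi(U')|\le\theta^{\kappa(U')}$ whenever $\kappa(U')\ge1$. Let $R$ be finite and disjoint from $U$. If $b\cup U$ has $j$ disjoint cuts that lie strictly between $\min U$ and $\max U$ and do not meet $R$, then $\nabla_U\Theta_R(b)=O(\theta^j)$.
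\end{lem}

\begin{proof}
For $b\subset x\subset b\cup U$ we have
$$
\Theta_R(x)=\log\sum_y\exp\sum_{U'}\psi(U')\left(\mathbf 1_{\{U'\subset y\}}-\mathbf 1_{\{U'\subset x\}}\right).
$$
Here $y\in\Sigma$ equals $x$ off $R$, and $U'$ runs over the finitely many allowed subsets of $b\cup U\cup R$ that meet $R$ and have diameter at most $m$. Treat these $\psi(U')$ as independent variables, so that $\nabla_U\Theta_R(b)$ is analytic near the origin.

Let $Q$ be one of the $j$ cuts. Say that $U'$ {\em straddles} $Q$ if it has elements strictly on both sides of $Q$. If all variables straddling $Q$ are set to zero, the sum over $y$ factors at $Q$. Then $\Theta_R(x)$ is a function independent of $x_{\max U}$ plus a function independent of $x_{\min U}$, so $\nabla_U\Theta_R(b)=0$. Thus every monomial in the Taylor series contains, for each of the $j$ cuts, a variable straddling it.

Since $Q$ does not meet $R$, it is also a cut of $U'$. So $U'$ straddles at most $\kappa(U')$ of the cuts. If $\psi(U')$ is given weight $\kappa(U')$, every monomial therefore has weight at least $j$. Substitute $\zeta^{\kappa(U')}\psi(U')/\theta^{\kappa(U')}$ for each variable. The result is uniformly bounded on a fixed disc in $\zeta$ and vanishes to order $j$ at $0$. Evaluating at $\zeta=\theta$ proves the lemma.
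\end{proof}

\begin{lem}\label{order}
For every allowed $U$ we have $\psi(U)=O(\eps^{\kappa(U)})$.
\end{lem}

\begin{proof}
Let $\theta$ be the maximum of $\eps$ and the numbers $|\psi(U)|^{1/\kappa(U)}$ with $\kappa(U)\ge1$. Up to translation only finitely many $U$ matter, so $\theta\to0$. A set of $r$ positions meets at most $r$ disjoint cuts. So for $\kappa=\kappa(U)\ge1$, equation (\ref{fix}) and Lemma~\ref{cuts} give
$$
\psi(U)=\sum_{r=1}^{\kappa}O(\eps^r\theta^{\kappa-r})+O(\eps^{\kappa+1})=O(\eps\,\theta^{\kappa-1}).
$$
If $\theta>\eps$, apply this to a set $U$ attaining the maximum. It gives $\theta=O(\eps)$.
\end{proof}

We now choose a background $b$ and positions $\cdots<p_0<p_1<\cdots$ outside it. In family (a), let $b=\emptyset$ and $p_i=Mi$. In family (b), let $b$ be the periodic sequence $(1^{k-1}00)^\infty$, and let the $p_i$ be its zeros. Write $p(Y)=\{p_i:i\in Y\}$. These choices have three properties.
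\begin{enumerate}
\item $b\cup p(Y)\in\Sigma$ if and only if $Y$ contains no two consecutive integers.
\item For such a $Y$, with least element $i$ and greatest element $i+n$, where $n\ge2$, the point $b\cup p(Y)$ has $n-1$ disjoint cuts strictly between $p_i$ and $p_{i+n}$.
\item If $Y=\{i,i+n\}$, these cuts can be chosen to avoid any one given position other than $p_{i+1},\cdots,p_{i+n-1}$.
\end{enumerate}
The first property is immediate. In family (a), the other two follow by packing intervals of length $M$ consecutively from the two ends. In family (b), use for each intermediate $p_j$ the position $p_j$ itself if $j\notin Y$, and the run of $k$ ones containing it if $j\in Y$.

Put $\chi(Y)=\psi_b(p(Y))$, and let $w(Y)$ be the number of integers strictly between $\min Y$ and $\max Y$. By the second property, (\ref{mobius}) and Lemma~\ref{order},
\begin{equation}\label{chi}
\chi(Y)=O(\eps^{w(Y)}),\qquad\chi(\{i\})=o(1).
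\end{equation}

We shall need three statistics of a uniformly random binary word $y_1^\ell$ such that $y_0y_1^\ell y_{\ell+1}$ has no adjacent ones, where $y_0,y_{\ell+1}$ are fixed. The number of these words is $F_{\ell+2-y_0-y_{\ell+1}}$, where $F_n$ are the Fibonacci numbers, with $F_{-1}=1$ and $F_0=0$.
\begin{itemize}
\item Let $\gamma_\ell$ be the mixed difference, in $y_0$ and $y_{\ell+1}$, of the logarithm of this number.
\item With $y_{\ell+1}=0$, let $\eta_\ell$ be the change in the mean of $y_\ell$ when $y_0$ changes from $0$ to $1$. In particular $\eta_0=1$.
\item With $y_0=y_{\ell+1}=0$, let $\sigma_\ell$ be the covariance of $y_1$ and $y_\ell$.
\end{itemize}
Counting gives
\begin{gather*}
\gamma_\ell=\log\frac{F_{\ell+2}F_\ell}{F_{\ell+1}^2},\qquad
\eta_\ell=\frac{F_{\ell-1}}{F_{\ell+1}}-\frac{F_\ell}{F_{\ell+2}}=\frac{(-1)^\ell}{F_{\ell+1}F_{\ell+2}},\\
\sigma_\ell=\frac{F_{\ell-2}}{F_{\ell+2}}-\frac{F_\ell^2}{F_{\ell+2}^2}=\frac{(-1)^{\ell+1}}{F_{\ell+2}^2}.
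\end{gather*}
Let $G(z)=\sum_{\ell\ge1}\gamma_\ell z^\ell$, $L(z)=\sum_{\ell\ge0}\eta_\ell z^\ell$ and $S(z)=\sum_{\ell\ge1}\sigma_\ell z^\ell$.

\begin{lem}\label{dyson}
For $n\ge2$ we have $\chi(\{i,i+n\})=(a_{n-1}+o(1))\eps^{n-1}$, where the formal series $\Psi(z)=\sum_{\ell\ge1}a_\ell z^\ell$ satisfies
\begin{equation}\label{oz}
G+\frac{L^2\Psi}{1-S\Psi}=0.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $n$. The argument is the same for all $i$, so take $i=0$, and apply (\ref{fix}) with $U=\{p_0,p_n\}$.

Suppose that a value $R$ of $R_V$ contains a position other than $p_1,\cdots,p_{n-1}$. By the third property, there are $n-1$ disjoint cuts of which $R$ meets at most $|R|-1$. By Lemmas~\ref{cuts} and~\ref{order}, all such values together contribute $O(\eps^n)$.

The remaining values are $R=p(Y)$ with $\emptyset\ne Y\subset\{1,\cdots,n-1\}$. By the first property and (\ref{mobius}), $\Theta_R$ is now the logarithm of a partition function for binary variables $y_j$, $j\in Y$, with no adjacent ones. The interactions are the $\chi(Y')$ with $Y'\subset Y\cup\{0,n\}$ meeting $Y$. The operator $\nabla_U$ is the mixed difference in the boundary values $y_0$ and $y_n$.

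Split $Y\cup\{0,n\}$ into maximal runs of consecutive integers $B_0,\cdots,B_j$. Call the pair formed by the last element of one run and the first element of the next a {\em link}. As in Lemma~\ref{cuts}, each integer between two runs is straddled by a variable in every monomial of $\nabla_U\Theta_R$. So if $\chi(Y')$ has weight $w(Y')$, every monomial has weight at least $n-1-|Y|$. Equality holds only for the product of the $j$ link variables, possibly multiplied by singleton variables. By (\ref{chi}), only the product of the link variables contributes at order $\eps^{n-1}$ in (\ref{fix}).

We compute its coefficient. If $j=0$, it is $\gamma_{n-1}$. Suppose $j\ge1$. When all interactions vanish, the runs are independent, and the variable of a link multiplies the product of its two endpoint values. Differentiate $\Theta_R$ with respect to the link variables in turn, from right to left, setting each to zero afterwards. The first derivative is the mean of the first entry of $B_j$ times the mean of the last entry of $B_{j-1}$. Each further derivative replaces the mean of the last entry of a run by the covariance of its first and last entries, times the mean of the last entry of the preceding run. Taking the mixed difference in $y_0,y_n$, we obtain the coefficient
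$$
\eta_{|B_0|-1}\,\sigma_{|B_1|}\cdots\sigma_{|B_{j-1}|}\,\eta_{|B_j|-1}.
$$

Every link is shorter than $n$, so the induction hypothesis applies to it. Hence $a_{n-1}$ exists, and (\ref{fix}) says that the coefficient of $z^{n-1}$ in
$$
G+\sum_{j\ge1}L\,\Psi(S\Psi)^{j-1}L
$$
is zero. In this coefficient the term $a_{n-1}$ itself corresponds to $Y=\emptyset$ and comes from the left side of (\ref{fix}). This proves (\ref{oz}).
\end{proof}

\begin{thm}\label{main}
Consider BEC($\eps$) with an input constraint from family (a) or (b). For each $m$, the set of $\eps\in(0,1)$ at which $C_m=C$ has no accumulation point in $[0,1)$. Consequently, for all but countably many $\eps\in(0,1)$, we have $C_m<C$ for every $m$.
\end{thm}

\begin{proof}
We may assume $m\ge M$. By Theorem~\ref{dichotomy}, it is enough to rule out accumulation at $0$, which is the standing assumption of this section. Under that assumption $\chi(\{0,n\})=0$ for large $n$, so $\Psi$ is a polynomial. It is not constant, since (\ref{oz}) gives $a_1=-\log2$.

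Let $\varphi=(1+\sqrt5)/2$ and $\lambda=-\varphi^{-2}$, so that $F_n=\varphi^n(1-\lambda^n)/\sqrt5$. With $y=\lambda^\ell$,
$$
\gamma_\ell=-\sum_{r\ge1}\frac{(1-\lambda^r)^2}{r}\,y^r,\qquad
\eta_\ell=\frac{5\varphi^{-3}y}{(1-\lambda y)(1-\lambda^2y)},\qquad
\sigma_\ell=\frac{-5\lambda^2y}{(1-\lambda^2y)^2}.
$$
Write the last two expressions as $\sum_{r\ge1}\hat\eta_ry^r$ and $\sum_{r\ge1}\hat\sigma_ry^r$. Both coefficient sequences are absolutely summable, and $\sum_r\hat\sigma_r=-5\lambda^2/(1-\lambda^2)^2=-1$. Put $k_r(z)=\lambda^rz/(1-\lambda^rz)$. Summing over $\ell$ gives
$$
G=-\sum_{r\ge1}\frac{(1-\lambda^r)^2}{r}\,k_r,\qquad
L=1+\sum_{r\ge1}\hat\eta_rk_r,\qquad
S=\sum_{r\ge1}\hat\sigma_rk_r.
$$
These functions are meromorphic in the plane, with real poles. So (\ref{oz}) is an identity of meromorphic functions, which we rewrite as
\begin{equation}\label{last}
\frac1\Psi+\frac{L^2}{G}=S.
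\end{equation}

Let $z\to\infty$ along the imaginary axis. There $|k_r|\le1$ and ${\rm Re}\,k_r\le0$, and $k_r\to-1$ for each $r$. Hence $L$ is bounded and $S\to1$. Since $\sum_r(1-\lambda^r)^2/r$ diverges, ${\rm Re}\,G\to+\infty$. Finally $1/\Psi\to0$, because $\Psi$ is a nonconstant polynomial. Thus (\ref{last}) gives $0=1$, a contradiction.
\end{proof}

\begin{exmp}[The $(1,\infty)$-RLL Constraint on BEC($\eps$)]
This channel is studied in~\cite{lh18,spk16,th17}, and for a fixed Markov input it falls under~\cite[Example 3.2]{hm10}. For every $\eps\in(0,1)$ it has exactly one optimal input, and this input has full support. Outside a countable set of erasure rates, this input is not Markov of any order. At such rates the sequence $C_m$, which converges to $C$, increases strictly infinitely often. So no optimization over inputs of one fixed order gives the capacity exactly.
\end{exmp}

\section{Applications to Erasure Channels with Memory} \label{V}

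We return to general $\alpha,\beta$ and a general alphabet. Let $A$ be the adjacency matrix of the graph whose vertices and edges are the allowed words of lengths $M$ and $M+1$. A point $x\in\Sigma$ is a path in this graph, with vertices $s_t=x_{t-M+1}^t$.

A {\em bubble} is a pair of finite paths $(s_t^0),(s_t^1)$ with the same length, the same first vertex and the same last vertex. Its {\em count vector} is $\sum_t(e_{s_t^1}-e_{s_t^0})$, where $e_s$ is the unit vector at $s$. The entries of a count vector sum to zero.

\begin{lem}\label{eigen}
Let $P$ be the transition matrix of a Markov chain that is positive exactly on the edges of a primitive graph. Suppose that $Pa=\vartheta a$ with $|\vartheta|<1$, and that $u^{\top}a=0$ for every count vector $u$. Then $a=0$.
\end{lem}

\begin{proof}
The sum of $a$ along a path depends only on the length and the endpoints of the path. Extend paths at both ends, by a fixed number of steps, to a fixed vertex. This shows that any two paths of length $n$ have sums differing by $O(1)$. So under the stationary chain, $\sum_{t=1}^na(s_t)$ has bounded variance.

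On the other hand, the variables $a(s_t)-\vartheta a(s_{t-1})$ are martingale differences. Each has variance $1-|\vartheta|^2$ times the mean of $|a(s_0)|^2$, and their sum is $(1-\vartheta)\sum_{t=1}^na(s_t)+O(1)$. Hence that mean is zero.
\end{proof}

\begin{thm}\label{bursty}
Suppose that $\Sigma$ has the filling property and that $A$ has a nonzero eigenvalue other than its Perron eigenvalue. Then for all but countably many $\beta\in(0,1)$, there are at most countably many $\alpha\in(0,1)$ at which some Markov input achieves capacity.
\end{thm}

\begin{proof}
Fix $m\ge M$. Consider a two-sided path containing two bubbles. It gives four points of $\Sigma$, according to the branch followed in each. Call this configuration {\em separated} if the positions affected by the two choices are at distance greater than $m$. Let $\nabla$ denote the mixed difference in the two choices, and let $V$ be an interval outside which the four points agree. If an input $\mu$ of order $m$ is optimal, then for a separated configuration $\nabla\log\mu=0$. So (\ref{local}) gives $\E[\nabla\Theta_{R_V}]=0$.

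Suppose that this holds at a given $\beta$ for all $\alpha$, and let $\alpha\to0$. The event that $R_V$ consists of two or more bursts contributes $O(\alpha^2)$. A possible single burst $R$ of length $\ell$ has probability $\alpha\beta^{\ell-1}(1-\beta)(1+O(\alpha))$, and there are $O(\ell)$ of these. By Lemma~\ref{support}, $\mu$ tends to the Parry measure. So $\Theta_R(x)\to\log N_R(x)$, where $N_R(x)$ is the number of points of $\Sigma$ equal to $x$ off $R$. Dividing by $\alpha$ and using dominated convergence, we get
\begin{equation}\label{series}
\sum_{\ell\ge1}\Gamma_\ell\,\beta^\ell=0,\qquad
\Gamma_\ell=\sum_{t\in\Z}\nabla\log N_{[t+1,t+\ell]}=\sum_{t\in\Z}\nabla\log A^{\ell+M}(s_t,s_{t+\ell+M}).
\end{equation}
Intervals that are not possible values of $R_V$ contribute zero to these sums.

We have $\Gamma_\ell=O(\ell^2)$. We shall find a separated configuration with some $\Gamma_\ell\ne0$. Then (\ref{series}) holds for only countably many $\beta$. For every other $\beta$, Theorem~\ref{dichotomy} shows that $C_m=C$ for only countably many $\alpha$. Taking the union over $m$ will prove the theorem.

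Suppose, then, that all $\Gamma_\ell$ vanish for all separated configurations. Fix two bubbles with count vectors $u$ and $v$, and let $k=\ell+M$ be large. A term of $\Gamma_\ell$ can be nonzero only when $t$ lies in the first bubble and $t+k$ in the second. For large $k$, every relative position of the bubbles at which this can happen is realized by a separated configuration. Summing $\Gamma_\ell$ over these relative positions gives
$$
\sum_{s,s'}u(s)\,v(s')\log A^k(s,s')=0.
$$

Let $P$ and $\pi$ be the transition matrix and stationary vector of the Parry measure, and put $B_k(s,s')=P^k(s,s')/\pi(s')-1$. Up to a function of $s$ plus a function of $s'$, we have $\log A^k(s,s')=\log(1+B_k(s,s'))$. Therefore
$$
u^{\top}B_kv=O(\|B_k\|^2).
$$
The matrix $P$ is similar to a multiple of $A$. So for large $k$ the Jordan form gives $B_k=\sum_{\vartheta,j}k^j\vartheta^kB_{\vartheta,j}$, where $\vartheta$ runs over the nonempty set of nonzero eigenvalues of $P$ other than $1$. Choose $\vartheta$ of largest modulus, and then the largest $j$ for which $B=B_{\vartheta,j}$ is nonzero. Since $\|B_k\|^2$ is exponentially smaller than $|\vartheta|^k$, we must have $u^{\top}Bv=0$. This holds for all count vectors $u$ and $v$.

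From $PB_k=B_{k+1}$ we get $PB=\vartheta B$. So Lemma~\ref{eigen} gives $Bv=0$ for every count vector $v$. In the same way $P^*B^{\top}=\vartheta B^{\top}$, where $P^*$ is the transition matrix of the time-reversed chain. Lemma~\ref{eigen}, applied to $P^*$ and the rows of $B$, now gives $B=0$. This contradiction completes the proof.
\end{proof}

\begin{exmp}[Hereditary Binary Constraints]
Let $\Sigma$ be any hereditary binary constraint other than the full shift and the single point $0^\infty$. Its Perron eigenvalue is an algebraic integer strictly between $1$ and $2$, so it has a conjugate, which is another nonzero eigenvalue of $A$. Thus for Lebesgue almost every $(\alpha,\beta)$, no Markov input achieves capacity. This covers, for instance, the constraints that limit the number of ones in a sliding window.
\end{exmp}

\begin{exmp}[Group Constraints]
Suppose that $\mathcal X$ is a group and $\Sigma$ is a subgroup of $\mathcal X^{\Z}$, such as a convolutional code. Haar measure is Markov, and it maximizes $H(X_D)$ for every finite $D$. It is therefore optimal for all $\alpha$ and $\beta$. So the hypothesis on $A$ in Theorem~\ref{bursty} cannot simply be omitted.
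\end{exmp}

\begin{rem}
We do not know whether the exceptional sets in Theorems~\ref{main} and~\ref{bursty} are empty. The results of Section~\ref{II} apply to the BSC and to all mixing RLL constraints, but our proofs of infinite memory do not cover all these cases. For the BSC, the proof of full support in Lemma~\ref{support} is not available. The $(d,k)$-RLL constraints with $1\le d<k<\infty$ lack the filling property.
\end{rem}

\end{document}
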